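\documentclass[reqno]{amsart}

\usepackage{amsmath, amsfonts, amssymb, amsthm, mathtools}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{conjecture}[theorem]{Conjecture}

\newcommand{\SD}{\operatorname{SD}}
\newcommand{\abs}[1]{\left\lvert #1 \right\rvert}

\begin{document}

\title{A Note on the Sums-Differences Problem with Four Slopes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that the exponent \(\frac74\), obtained by Katz and Tao in 1999 for the sums-differences problem with four slopes, is not optimal. If \(G \subset \mathbb{R}\times\mathbb{R}\) is finite and each of \(a\), \(b\), \(a+b\), \(a+2b\) takes at most \(N\) values as \((a,b)\) ranges over \(G\), then
\[
    \#\left\{ a-b : (a,b)\in G \right\} \leq N^{\frac74 - \frac{1}{268}}.
\]
More precisely, any finitely valued real random variables \(X,Y\) satisfy
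\[
    67H(X-Y) \leq 34H(X) + 33H(Y) + 33H(X+Y) + 17H(X+2Y).
\]
\end{abstract}

\maketitle

\section{Introduction}

For a slope \(r \in \mathbb{Q}\) put \(\pi_r(a,b) = a+rb\), and put \(\pi_\infty(a,b) = b\). Given a finite set \(R\) of at least two slopes, with \(-1 \notin R\), let \(\SD(R)\) be the least exponent for which
\[
    \abs{\pi_{-1}(G)} \leq \Big( \max_{r\in R} \abs{\pi_r(G)} \Big)^{\SD(R)}
\]
holds for every finite nonempty \(G \subset \mathbb{Q}\times\mathbb{Q}\). Two projections determine a point, so \(\SD(R)\leq 2\). The sums-differences problem asks for the value of \(\SD(R)\).

The problem comes from Bourgain's work \cite{bourgain} on Kakeya sets. The following conjecture of Katz and Tao would imply that such sets have full Minkowski dimension in every \(\mathbb{R}^n\); see \cite{green-ruzsa}.

\begin{conjecture}[Arithmetic Kakeya Conjecture]\label{conj:AK}
For every \(\varepsilon>0\) there is a finite set of slopes \(R\) with \(\SD(R) \leq 1+\varepsilon\).
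\end{conjecture}

The two basic cases are \(R=\{0,1,\infty\}\) and \(R=\{0,1,2,\infty\}\). Bourgain proved \(\SD(\{0,1,\infty\}) \leq \frac{25}{13}\), and Katz and Tao in \cite{katz-tao} proved
\[
    \SD(\{0,1,\infty\}) \leq \frac{11}{6}, \qquad \SD(\{0,1,2,\infty\}) \leq \frac74 .
\]
With an unbounded number of slopes they later reached \(1.67513\ldots\) in \cite{katz-tao-new}. For three slopes, Farnamfar in \cite{farnamfar} recently lowered \(\frac{11}{6}\) to \(1.82634\ldots\), using computer-generated proof certificates.

For four slopes, the progress has been on lower bounds. Lemm in \cite{lemm} obtained \(1.61226\), and Georgiev, G\'omez-Serrano, Tao and Wagner in \cite{ggtw} obtained \(1.668\). To our knowledge the upper bound \(\frac74\) has not been improved since 1999 (see \cite{tao-slopes}), and it has remained open whether it is sharp. We prove that it is not.

Throughout, \(Z\) is an abelian group with no element of order two. For a finite nonempty \(G\subset Z\times Z\) we write
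\[
    A = \pi_0(G), \qquad B = \pi_\infty(G), \qquad C = \pi_1(G), \qquad D = \pi_2(G).
\]

\begin{theorem}\label{thm-SD}
For every finite nonempty \(G \subset Z\times Z\),
\[
    \abs{\pi_{-1}(G)}^{67} \leq \abs{A}^{34}\abs{B}^{33}\abs{C}^{33}\abs{D}^{17}.
\]
In particular,
\[
    \SD(\{0,1,2,\infty\}) \leq \frac{117}{67} = \frac74 - \frac1{268} = 1.74626\ldots .
\]
\end{theorem}

The problem is often posed in terms of Shannon entropy, and in that language we obtain the following.

\begin{theorem}\label{thm-ENT}
If \(X,Y\) are \(Z\)-valued random variables taking finitely many values, with any joint distribution, then
\[
    67H(X-Y) \leq 34H(X) + 33H(Y) + 33H(X+Y) + 17H(X+2Y).
\]
\end{theorem}

The four slopes correspond to slicing a Kakeya set at the heights \(0,\frac12,\frac23,1\). Our bound therefore also limits the number of scales at which one set can contain this pattern. The exponent supplied by \cite{katz-tao} here is again \(\frac74\).

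\begin{theorem}\label{thm-PAT}
If \(S\subset\mathbb{R}\) is finite, then there are at most \(\abs{S}^{\frac{117}{67}}\) real numbers \(t\) for which \(S\) contains a set of the form \(\{x,\,x+3t,\,x+4t,\,x+6t\}\).
\end{theorem}

We do not determine \(\SD(\{0,1,2,\infty\})\). Nor do we obtain a new bound for Kakeya sets, since \cite{katz-tao-new} does better by using more slopes.

\bigskip

\subsection*{Outline of Proofs}

One step of our argument resembles an idea of Cushman \cite{cushman}, from work on the sum-product problem and convex sets. The projection arguments in that subject, such as the one of Rudnev and Stevens in \cite{rudnev-stevens}, send triples to solutions of an equation \(p_1-p_2=p_3\) in which only some of the terms are known to be popular. Cushman showed by inclusion-exclusion that the remaining term can be made popular as well, at the cost of a constant factor. Lemma \ref{lem:proj} below takes a similar step in the argument of Katz and Tao.

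Call \(G\) \emph{reduced} if \(\pi_{-1}\) is injective on it. Discarding points shows that only reduced sets need be considered. For such a set, put
\[
    K = \frac{\abs{A}^2\abs{B}^2\abs{C}^2\abs{D}}{\abs{G}^4}, \qquad M = \frac{\abs{G}^2}{\abs{B}\abs{C}} .
\]
The proof of the exponent \(\frac74\) in \cite{katz-tao} shows that \(K\geq 1\), so \(K\) measures how far \(G\) is from being extremal for that proof. Define the representation functions
\begin{align*}
    \rho_+(x) &= \#\left\{ (a,a')\in A\times A : x = 2a'-a \right\}, \\
    \rho_-(x) &= \#\left\{ (a,b')\in A\times B : x = a-2b' \right\}.
\end{align*}

\begin{lemma}\label{lem:proj}
Let \(G\) be reduced, and define the ``popular'' sets
\[
    P_+ = \left\{ x : \rho_+(x) \geq \frac{\abs{G}^2}{16\abs{B}\abs{C}\abs{D}} \right\}, \qquad
    P_- = \left\{ x : \rho_-(x) \geq \frac{\abs{G}^2}{16\abs{A}\abs{C}\abs{D}} \right\}.
\]
Then the following hold.

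(1) Each of \(P_+\) and \(P_-\) has at most \(16KM\) elements.

(2) There are random variables \((a,b)\in G\) and \(q\in Z\) such that
\begin{equation}\label{eq:both-popular}
    q \in P_+ \quad\text{and}\quad q-2b \in P_-
\end{equation}
always hold, and
\[
    H(a,b) \geq \log\frac{\abs{G}}{4}, \qquad H(q\mid b) \geq \log \frac{M}{16}.
\]
\end{lemma}

To prove Lemma \ref{lem:proj}, we take two points \((a,b),(a',b')\in G\) with the same sum and project them using the identity
\[
    (a'-b'+b) - (a'-b'-b) = 2b .
\]
The first bracket usually lies in \(P_+\). This alone gives \(\frac{M}{16}\leq\abs{P_+}\leq 16KM\), which is the Katz-Tao bound up to a constant. The second bracket usually lies in \(P_-\), which gives the same bound a second time. By inclusion-exclusion we may have both at once, and this carries new information.

To see why, suppose that \(A,B,C,D\) have size \(N\) and \(\abs{G}=N^{\frac74}\), so that \(K=1\) and \(M=N^{\frac32}\). Then \(P_+\) and \(P_-\) have size comparable to \(M\), and \(q-2b\in P_-\) for a positive proportion of all pairs \((q,b)\in P_+\times B\). Thus translation by \(-2b\) barely enlarges \(P_+\), and a large part of \(B\) behaves as if it lay in a coset of a subgroup of size \(N^{\frac32}\). Such a subgroup should capture many of the differences \(a-b\) too, and there is no room in it for \(N^{\frac74}\) of them.

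Our second lemma makes this precise without constructing a subgroup.

\begin{lemma}\label{lem:invariance}
Let \(G\) be reduced, and let \((a,b)\in G\) and \(q\in Z\) be random variables. Put
\[
    g = H(a,b), \qquad m = H(q\mid b), \qquad h = \max\{H(q),\,H(q-2b)\},
\]
and
\[
    \Delta = \log\left(\abs{A}^2\abs{B}^2\abs{C}^2\abs{D}\right) - 4g .
\]
Then
\begin{equation}\label{eq:invariance}
    g \leq m + 13(h-m) + 4\Delta .
\end{equation}
\end{lemma}

The proof has two steps. We first show that if \(q\) is almost invariant under \(-2b\), then it is almost invariant under \(2a\) and under \(-2(a+b)\). We then take a second point \((a',b)\in G\) and write
\[
    a-b = a - (a'+b) + a' .
\]
When \(\Delta\) is small these three terms can be added to one another almost independently, so \(q\) is almost invariant under \(2(a-b)\). This step adapts the usual proof of the entropic Pl\"unnecke inequality of Kaimanovich and Vershik \cite{kaimanovich-vershik}. Conditionally independent copies are used in the standard way, as in \cite{tao-entropy} and \cite{tao-slopes}.

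Together the two lemmas give \(\abs{G}\leq 2^{134}MK^{17}\), and taking Cartesian powers removes the constant.

\bigskip

\subsection*{Notation and Basic Results}

All random variables take finitely many values, and logarithms are to base \(2\). We write \(H\) for Shannon entropy and \(I(U:V)=H(U)-H(U\mid V)\) for mutual information. We say that \(U\) \emph{determines} \(V\) if \(V\) is a function of \(U\).

We use freely the chain rule, subadditivity, and the facts that conditioning does not increase entropy and that applying a function to \(U\) increases neither \(H(U)\) nor \(I(U:V)\). A random variable with at most \(n\) values has entropy at most \(\log n\). One that takes each value with probability at most \(\frac1n\) has entropy at least \(\log n\).

For points \((a,b)\) and \((a',b')\) of \(G\) we abbreviate
\[
    c = a+b, \qquad f = a+2b, \qquad c' = a'+b', \qquad f' = a'+2b' .
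\]
The same notation is used when \(a'=a\) or \(b'=b\). We also put
\[
    \alpha = \log\abs{A}, \qquad \beta = \log\abs{B}, \qquad \gamma = \log\abs{C}, \qquad \delta = \log\abs{D},
\]
so that \(\Delta = 2\alpha+2\beta+2\gamma+\delta-4g\) in Lemma \ref{lem:invariance}.

We will apply submodularity in the following standard form.

\begin{lemma}\label{lem:submod}
Suppose that each of \(U\) and \(V\) determines \(F\), and that the pair \((U,V)\) determines \(W\). Then
\[
    H(F) + H(W) \leq H(U) + H(V).
\]
\end{lemma}

\begin{proof}
Subadditivity conditional on \(F\) gives
\[
    H(W) \leq H(U,V) \leq H(F) + H(U\mid F) + H(V\mid F) = H(U)+H(V)-H(F). \qedhere
\]
\end{proof}

\medskip

\subsection*{Organization of Paper}
Section \ref{section:proj} contains the proof of Lemma \ref{lem:proj}. Section \ref{section:KT} puts the Katz-Tao argument into the forms needed for Lemma \ref{lem:invariance}, which is proved in section \ref{section:invariance}. Theorem \ref{thm-SD} is deduced in section \ref{section:SD}, and its two consequences in section \ref{section:consequences}.

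\bigskip

\section{Proof of Lemma \ref{lem:proj}}\label{section:proj}

Since \(\sum_x\rho_+(x)=\abs{A}^2\) and \(\sum_x\rho_-(x)=\abs{A}\abs{B}\), each of \(P_+\) and \(P_-\) has at most
\[
    \frac{16\abs{A}^2\abs{B}\abs{C}\abs{D}}{\abs{G}^2} = 16KM
\]
elements. This is part (1).

For part (2), let
\[
    V = \left\{ (a,b,a',b') : (a,b),(a',b')\in G,\ a+b=a'+b' \right\}.
\]
For \(v=(a,b,a',b')\in V\), define
\[
    q_+(v) = a'-b'+b, \qquad q_-(v) = a'-b'-b .
\]
The relation \(a+b=a'+b'\) gives two further expressions for each of these:
\begin{equation}\label{eq:two-reps}
    q_+(v) = 2a'-a = f-2b', \qquad q_-(v) = a-2b' = 2a'-f .
\end{equation}
Accordingly, put
\begin{align*}
    \sigma_+(x) &= \#\left\{ (f,b')\in D\times B : x=f-2b' \right\}, \\
    \sigma_-(x) &= \#\left\{ (f,a')\in D\times A : x=2a'-f \right\}.
\end{align*}
An element of \(V\) is determined by \((a,a',b')\), so (\ref{eq:two-reps}) shows that
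\[
    \#\left\{ v\in V : q_\pm(v)=x \right\} \leq \rho_\pm(x)\,\sigma_\pm(x).
\]
We sum this over the unpopular \(x\), using \(\sum_x\sigma_+(x)=\abs{B}\abs{D}\) and \(\sum_x\sigma_-(x)=\abs{A}\abs{D}\). For either choice of sign, the result is
\begin{equation}\label{eq:unpopular}
    \#\left\{ v\in V : q_\pm(v)\notin P_\pm \right\} \leq \frac{\abs{G}^2}{16\abs{C}} .
\end{equation}

For \(c\in C\) let \(G_c\) be the set of points of \(G\) with sum \(c\), and call \(c\) ``rich'' if
\[
    \abs{G_c} \geq \frac{\abs{G}}{4\abs{C}} .
\]
Choose \(v\in V\) at random by taking \((a,b)\) uniformly from \(G\), and then \((a',b')\) uniformly from \(G_{a+b}\). At most \(\frac14\abs{G}\) points of \(G\) have a sum that is not rich, so
\[
    \mathbb{P}(c \text{ is not rich}) \leq \frac14 .
\]
A given element of \(V\) with rich sum \(c\) is chosen with probability
\begin{equation}\label{eq:atom}
    \frac{1}{\abs{G}\abs{G_c}} \leq \frac{4\abs{C}}{\abs{G}^2}.
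\end{equation}
Multiplying (\ref{eq:unpopular}) by (\ref{eq:atom}) gives, for either sign,
\[
    \mathbb{P}\left(c \text{ is rich and } q_\pm(v)\notin P_\pm\right) \leq \frac14 .
\]
By inclusion-exclusion, the event
\[
    \Omega = \left\{ c \text{ is rich},\ q_+(v)\in P_+,\ q_-(v)\in P_- \right\}
\]
has probability at least \(\frac14\).

We now condition on \(\Omega\), and set \(q=q_+(v)\). Then \(q-2b=q_-(v)\), so (\ref{eq:both-popular}) holds. The conditioning multiplies probabilities by at most \(4\). Hence \((a,b)\) takes each value with probability at most \(4/\abs{G}\), and by (\ref{eq:atom}), \(v\) takes each value with probability at most \(16\abs{C}/\abs{G}^2\). Therefore
\[
    H(a,b) \geq \log\frac{\abs{G}}{4}, \qquad H(v) \geq \log\frac{\abs{G}^2}{16\abs{C}} .
\]

Finally, \((q,b)\) determines \(v\). Indeed \(q-b=a'-b'\) determines \((a',b')\) because \(G\) is reduced, and then \(a=a'+b'-b\). It follows that
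\[
    H(q\mid b) = H(v)-H(b) \geq \log\frac{\abs{G}^2}{16\abs{B}\abs{C}} = \log\frac{M}{16},
\]
which completes the proof. \qed

\bigskip

\section{Katz-Tao Lemmas}\label{section:KT}

In this section \(G\) is reduced. Part (1) of the first lemma is the four-slope argument of \cite{katz-tao} written in terms of entropy, and part (2) is a variant of it. In each part we keep the joint entropy of one pair, rather than bounding it trivially.

\begin{lemma}\label{lem:KT}
(1) Let \((a,b)\) and \((a,b')\) be random points of \(G\) with the same first coordinate, and let \(v=(a,b,b')\). Then
\[
    2H(v) \leq H(c,c') + 2\beta + \delta .
\]

(2) Let \((a,b)\) and \((a',b)\) be random points of \(G\) with the same second coordinate, and let \(v=(a,a',b)\) and \(w=a-c'\). Then \((w,a')\) determines \(v\), and
\[
    H(w) + H(v) \leq H(a,c') + \gamma + \delta .
\]
\end{lemma}

\begin{proof}
For (1), let
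\[
    u = a+2b-b' = 2c-c' = f-b' .
\]
Each of the pairs \((c,c')\) and \((f,b')\) determines \(u\). Together they determine \(v\), since \(a=c'-b'\) and \(b=c-a\). By Lemma \ref{lem:submod},
\[
    H(u)+H(v) \leq H(c,c') + \delta + \beta .
\]
On the other hand \(u-2b=a-b'\), which determines \((a,b')\) because \(G\) is reduced. So \((u,b)\) determines \(v\), and \(H(v)\leq H(u)+\beta\). Adding the two inequalities proves (1).

For (2), we have \(w+a'=a-b\), which determines \((a,b)\). So \((w,a')\) determines \(v\). Moreover,
\[
    w = a-c' = c-f' .
\]
The pairs \((a,c')\) and \((c,f')\) together determine \(v\), since \(b=c-a\) and \(a'=c'-b\). The inequality now follows from Lemma \ref{lem:submod}.
\end{proof}

The next lemma says that when \(G\) is nearly extremal, \(a\) and \(a+b\) have almost no information in common. For example, it shows that a random variable determined by each of them has entropy at most \(\Delta\).

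\begin{lemma}\label{lem:common}
Let \((a,b)\) be a random point of \(G\), and let \(z\) be any random variable on the same probability space. Then
\[
    H(a,b) + 3H(a,b\mid z) \leq 2H(a\mid z) + 2H(c\mid z) + 2\beta + \delta .
\]
\end{lemma}

\begin{proof}
Let \(b'\) be a conditionally independent copy of \(b\) given \((z,a)\). Then \((z,a,b')\) has the same distribution as \((z,a,b)\), and in particular \((a,b')\in G\). Writing \(v=(a,b,b')\), we have
\begin{equation}\label{eq:common-1}
    H(v\mid z) = H(a\mid z) + 2H(b\mid a,z) = 2H(a,b\mid z) - H(a\mid z).
\end{equation}

Let \(J=I(v:z)\), so that \(H(v)=H(v\mid z)+J\). Since \(v\) determines \((a,b)\),
\begin{equation}\label{eq:common-2}
    J \geq H(a,b) - H(a,b\mid z).
\end{equation}
Since \(v\) also determines \((c,c')\),
\[
    H(c,c') \leq H(c,c'\mid z) + J \leq 2H(c\mid z) + J .
\]
Part (1) of Lemma \ref{lem:KT} therefore gives
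\[
    2H(v\mid z) + 2J \leq 2H(c\mid z) + J + 2\beta + \delta .
\]
We subtract \(J\) from both sides, and substitute (\ref{eq:common-1}) and (\ref{eq:common-2}).
\end{proof}

\bigskip

\section{Proof of Lemma \ref{lem:invariance}}\label{section:invariance}

The quantities in (\ref{eq:invariance}) depend only on the distributions of the two pairs \((a,b)\) and \((q,b)\). We may therefore assume that \(q\) and \(a\) are conditionally independent given \(b\), so that
\begin{equation}\label{eq:qab}
    H(q,a,b) = g+m .
\end{equation}
Put
\[
    y = q-2b, \qquad L = 4h-3m+\Delta ,
\]
and recall that \(H(q)\leq h\) and \(H(y)\leq h\).

Our first goal is to prove that
\begin{equation}\label{eq:transfer}
    H(q+2a) \leq L \quad\text{and}\quad H(q-2c) \leq L .
\end{equation}
Let
\[
    z = q+2a = y+2c .
\]
These two expressions for \(z\), together with (\ref{eq:qab}), give
\begin{align*}
    H(a,b\mid z) &= H(q,a,b) - H(z) = g+m-H(z), \\
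    H(a\mid z) &= H(q,a) - H(z) \leq h+\alpha-H(z), \\
    H(c\mid z) &= H(y,c) - H(z) \leq h+\gamma-H(z).
\end{align*}
Inserting them in Lemma \ref{lem:common}, we find
\[
    4g+3m-3H(z) \leq 4h + 2\alpha+2\beta+2\gamma+\delta - 4H(z),
\]
which rearranges to \(H(z)\leq L\).

For the second inequality in (\ref{eq:transfer}), take instead
\[
    z = q-2c = y-2a .
\]
Now \(H(z,a)=H(y,a)\leq h+\alpha\) and \(H(z,c)=H(q,c)\leq h+\gamma\), while \(H(z,a,b)=g+m\) as before. The same three bounds therefore hold, and again \(H(z)\leq L\).

\medskip

Next we bound \(H(q+2(a-b))\). Introduce \(a'\) so that \((a',b)\) has the same distribution as \((a,b)\), and \(q,a,a'\) are jointly conditionally independent given \(b\). Then \((q,a',b)\) has the same distribution as \((q,a,b)\), so (\ref{eq:transfer}) also holds with \(a',c'\) in place of \(a,c\). Let
\[
    v = (a,a',b), \qquad w = a-c' .
\]
By conditional independence,
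\begin{equation}\label{eq:v-entropy}
    H(v) = 2g-H(b) \geq 2g-\beta, \qquad H(q\mid v) = m .
\end{equation}

Each of the pairs \((q+2a,\,c')\) and \((q-2c',\,a)\) determines \(q+2w\), and together they determine \((q,a,c')\). Lemma \ref{lem:submod} and (\ref{eq:transfer}) give
\[
    H(q+2w) + H(q,a,c') \leq 2L+\alpha+\gamma .
\]
Since \(H(q\mid a,c')\geq H(q\mid v)=m\), it follows that
\begin{equation}\label{eq:step-1}
    H(q+2w) + H(a,c') + m \leq 2L+\alpha+\gamma .
\end{equation}

Part (2) of Lemma \ref{lem:KT} gives
\begin{equation}\label{eq:step-2}
    H(w) + H(v) \leq H(a,c') + \gamma+\delta .
\end{equation}

Because \(w+a'=a-b\), each of the pairs \((q+2w,\,a')\) and \((q+2a',\,w)\) determines \(q+2(a-b)\). Together they determine \((q,w,a')\), and hence \((q,v)\) by part (2) of Lemma \ref{lem:KT}. As \(H(q,v)=H(v)+m\), Lemma \ref{lem:submod} and (\ref{eq:transfer}) give
\begin{equation}\label{eq:step-3}
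    H(q+2(a-b)) + H(v) + m \leq H(q+2w) + \alpha + L + H(w).
\end{equation}

When we add (\ref{eq:step-1}), (\ref{eq:step-2}) and (\ref{eq:step-3}), the terms \(H(q+2w)\), \(H(a,c')\) and \(H(w)\) cancel, leaving
\[
    H(q+2(a-b)) + 2H(v) + 2m \leq 3L + 2\alpha+2\gamma+\delta .
\]
By (\ref{eq:v-entropy}) and the definitions of \(\Delta\) and \(L\),
\begin{equation}\label{eq:upper}
    H(q+2(a-b)) \leq 3L - 2m + \Delta = 12h-11m+4\Delta .
\end{equation}

It remains to bound the same entropy from below. Since \(Z\) has no element of order two and \(G\) is reduced, \(2(a-b)\) determines \((a,b)\). Conditioning on \(q\) and using (\ref{eq:qab}), we obtain
\[
    H(q+2(a-b)) \geq H(a,b\mid q) = g+m-H(q) \geq g+m-h .
\]
Comparing this with (\ref{eq:upper}) gives \(g\leq 13h-12m+4\Delta\), which is (\ref{eq:invariance}). \qed

\bigskip

\section{Proof of Theorem \ref{thm-SD}}\label{section:SD}

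Keep one point of \(G\) for each value of \(a-b\). This leaves \(\pi_{-1}(G)\) unchanged and does not enlarge \(A,B,C,D\). So we may assume that \(G\) is reduced, in which case \(\abs{\pi_{-1}(G)}=\abs{G}\).

Take \((a,b)\) and \(q\) from Lemma \ref{lem:proj}, and define \(g,m,h,\Delta\) as in Lemma \ref{lem:invariance}. Part (2) of Lemma \ref{lem:proj} gives
\[
    g \geq \log\frac{\abs{G}}{4}, \qquad m \geq \log\frac{M}{16}, \qquad \Delta \leq \log(256K).
\]
Since \(q\in P_+\) and \(q-2b\in P_-\), part (1) gives
\[
    h \leq \log(16KM).
\]
By Lemma \ref{lem:invariance},
\[
    \log\frac{\abs{G}}{4} \leq 13h-12m+4\Delta \leq 13\log(16KM) - 12\log\frac{M}{16} + 4\log(256K),
\]
that is,
\[
    \abs{G} \leq 2^{134}MK^{17} = 2^{134}\cdot\frac{\abs{A}^{34}\abs{B}^{33}\abs{C}^{33}\abs{D}^{17}}{\abs{G}^{66}} .
\]

To remove the constant, apply this to the Cartesian power \(G^n\subset Z^n\times Z^n\). The group \(Z^n\) has no element of order two, and \(G^n\) is reduced with projections \(A^n,B^n,C^n,D^n\). Taking \(n\)-th roots, we get
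\[
    \abs{G}^{67} \leq 2^{\frac{134}{n}}\abs{A}^{34}\abs{B}^{33}\abs{C}^{33}\abs{D}^{17}.
\]
Letting \(n\to\infty\) proves the first claim. The second follows because \(34+33+33+17=117\). \qed

\bigskip

\section{Proof of Theorems \ref{thm-ENT} and \ref{thm-PAT}}\label{section:consequences}

\begin{proof}[Proof of Theorem \ref{thm-ENT}]
We use Ruzsa's method of passing between sets and random variables, which is described in \cite{lemm}. By continuity of entropy, we may assume that the distribution of \((X,Y)\) has rational probabilities. Let \(n\) be a multiple of all their denominators. Let \(G_n\subset Z^n\times Z^n\) consist of the pairs \((x,y)\) for which the sequence \((x_i,y_i)_{i=1}^n\) has empirical distribution equal to the distribution of \((X,Y)\).

Fix \(r\in\{-1,0,1,2,\infty\}\). Every sequence in \(\pi_r(G_n)\) has empirical distribution equal to the distribution of \(\pi_r(X,Y)\). Conversely, every sequence with this empirical distribution lies in \(\pi_r(G_n)\). To see this, fill the positions where it takes a value \(s\) with the values of \((X,Y)\) that project to \(s\), each with its prescribed multiplicity.

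Thus \(\abs{\pi_r(G_n)}\) is a multinomial coefficient, and Stirling's formula gives
\[
    \log\abs{\pi_r(G_n)} = nH(\pi_r(X,Y)) + O(\log n),
\]
with an implied constant depending on \((X,Y)\). We apply Theorem \ref{thm-SD} to \(G_n\), take logarithms, divide by \(n\), and let \(n\to\infty\).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-PAT}]
We may assume that \(S\) is nonempty. Let
\[
    G = \left\{ (x,\,x+6t) : x,\ x+3t,\ x+4t,\ x+6t\in S \right\}.
\]
For \((a,b)=(x,x+6t)\in G\) we have
\[
    a+b = 2(x+3t), \qquad a+2b = 3(x+4t), \qquad a-b=-6t .
\]
So each of \(A,B,C,D\) has at most \(\abs{S}\) elements, and the number of admissible \(t\) is \(\abs{\pi_{-1}(G)}\). The result follows from Theorem \ref{thm-SD}.
\end{proof}

\bigskip

\end{document}
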